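\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\rm{(\roman*)}}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\rk}{rk}
\newcommand*{\Fp}{\mathbf{F}_p}
\newcommand*{\RR}{\mathcal{R}}
\newcommand*{\Ss}{\mathcal{S}}
\newcommand*{\ZZ}{\mathcal{Z}}
\newcommand*{\Grig}{\mathcal{G}}
\newcommand*{\tV}{\tilde V}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On branch groups with the Ribes--Zalesskii property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
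We construct finitely generated branch groups with the Ribes--Zalesskii property: all products of finitely many finitely generated subgroups are closed in the profinite topology. In fact, every Golod--Shafarevich group has a just infinite branch quotient in which the images of countably many subsets, chosen arbitrarily in advance, are closed, and in which all deep enough sections of a finitely generated subgroup are finite or of finite index. Among these quotients are Kazhdan groups, and groups in which systems of equations obey a local--global principle and can be solved algorithmically.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a group is closed in the \emph{profinite topology} if every element outside it can be told apart from it in some finite quotient.Asking that more and more subsets be closed gives a scale of separability properties.
It starts with residual finiteness. It continues with \emph{subgroup separability} (LERF), where all finitely generated subgroups are closed, and with \emph{double coset separability}, where so are the products of two of them.
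The \emph{Ribes--Zalesskii property} requires that $H_1\cdots H_m$ be closed for all $m$ and all finitely generated subgroups $H_1,\dots,H_m$.
It was established for free groups in~\cite{RZ93}. The standard examples remain close to free and abelian groups: they include limit groups and the groups built from them by free products and commensurability~\cite{Coulbois,MM}.

\emph{Branch groups} form one of the three classes in the theory of just infinite groups~\cite{Wilson,Gri00}, and they supply LERF groups of a very different nature.
Grigorchuk and Wilson proved that the first Grigorchuk group $\Grig$ is LERF~\cite{GW03}, and the same holds for the torsion GGS groups~\cite{Garrido,FL}.
Francoeur, Grigorchuk, Leemann and Nagnibeda~\cite{FGLN} showed that the finitely generated subgroups of these groups are virtually block subgroups. Their stated aim was to understand the Ribes--Zalesskii property, and closed subsets in general, in the class of branch groups.
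The property had been conjectured for $\Grig$ and for the Gupta--Sidki group in~\cite{GLN}.
D'Angeli and Rodaro~\cite{DR} have recently refuted this conjecture: no finitely generated regular branch group of bounded activity is even double coset separable.
This rules out the classical examples, and leaves the question of whether branching is compatible with the Ribes--Zalesskii property at all.
We show that it is.

\begin{thm}[Corollary~\ref{cor:RZ}]\label{thm:A}
For every prime $p$, there is a $2$-generated just infinite $p$-group which acts as a branch group on the $p$-regular rooted tree and has the Ribes--Zalesskii property.
\end{thm}

Products of subgroups turn out to play no special role: any countable family of subsets can be made closed.
Moreover, one may start from any \emph{Golod--Shafarevich group} (Definition~\ref{defn:GS}) in place of the free group of rank $2$.
Below, $H_v$ denotes the group induced by $\St_H(v)$ on the subtree rooted at the vertex $v$.

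\begin{thm}[Theorem~\ref{thm:main}]\label{thm:B}
Let $\Gamma$ be a Golod--Shafarevich group with respect to a prime $p$, and let $\ZZ$ be a countable family of subsets of finite direct powers of $\Gamma$.
Then there is an epimorphism $\eta\colon\Gamma\to G$ with the following properties.
\begin{enumerate}
\item $G$ is a just infinite $p$-group, which acts on the $p$-regular rooted tree as a branch group with the congruence subgroup property.
\item For every $Z\subseteq\Gamma^m$ in $\ZZ$, the set $\eta(Z)$ is closed in the profinite topology of $G^m$.
\item If $H\leq G$ is finitely generated, then for all vertices $v$ of sufficiently large level, $H_v$ is finite or of finite index in $G_v$.
\end{enumerate}
\end{thm}

For instance, there is a finitely generated branch group in which \emph{every recursively enumerable set of words represents a closed subset}.
For large $p$, it can be chosen with Kazhdan's property~(T) (Corollary~\ref{cor:T}).
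Property~(iii) is the finite index form of the dichotomy from which the block structure is derived in~\cite[Proposition~5.15]{FGLN}. By~\cite[Lemma~5.16]{FGLN}, it characterises the finitely generated subgroups of $G$.

For the subsets defined by equations, the construction is effective.

\begin{thm}[Theorem~\ref{thm:equations}]\label{thm:C}
The group $G$ of Theorem~\ref{thm:A} can be chosen so that a finite system of equations, with constants and rational constraints, has a solution in $G$ if and only if it has one in every finite quotient of $G$, and so that an algorithm decides whether this is the case.
\end{thm}

Our starting point is the work of Ershov~\cite{Ershov11} and of Ershov and Jaikin-Zapirain~\cite{EJ}.
The latter constructed LERF quotients of Golod--Shafarevich groups as follows: if an element lies in the closure of a subgroup, a very deep relation puts it into the subgroup; if not, one keeps forever a finite quotient that separates them.
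This argument applies to products of subgroups as well, but it does not yield just infinite groups. A quotient that is just infinite, let alone branch, need not retain the finite quotients that were kept.
We therefore keep none. Instead, we prove that for any set $Z$, either some element of $Z$ can be killed, or all elements of $Z$ can \emph{simultaneously} be forced to survive in every sufficiently large finite quotient.
This dichotomy, and the branching as well, come from choosing generic subspaces in the mod $p$ homology of a deep finite index subgroup (Proposition~\ref{prop:generic}).
The weighted Schreier formula, the rescaling of weights and the argument behind property~(iii) are due to~\cite{Ershov11,EJ}. We prove the versions that we need.

\subsection*{Plan of the article}
Section~\ref{sec:prelim} fixes the terminology.
In Section~\ref{sec:open} we study deep finite index subgroups of Golod--Shafarevich groups and their homology.
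Section~\ref{sec:windows} describes the four elementary steps of the construction, which are assembled in Section~\ref{sec:main} into a proof of Theorem~\ref{thm:B}.
Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:applications}.

\section{Preliminaries on branch groups and Golod--Shafarevich groups}\label{sec:prelim}

A prime $p$ is fixed throughout, and a \emph{$p$-group} is a group whose elements have $p$-power order.
We often use the fact that a finitely generated virtually soluble torsion group is finite.
We write $f^x=x^{-1}fx$, $[f,x]=f^{-1}f^x$, $[f,{}_0x]=f$ and $[f,{}_{a+1}x]=[[f,{}_ax],x]$.
An induction on $j$ gives
\begin{equation}\label{eq:conj}
\langle f^{x^a}\mid 0\leq a\leq j\rangle=\langle [f,{}_ax]\mid 0\leq a\leq j\rangle .
\end{equation}

\subsection{Branch groups}

Let $X^*$ be the rooted tree of words over a finite alphabet $X$, and let $G\leq\Aut(X^*)$.
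We denote by $\St_G(v)$ the stabiliser of a vertex $v$, and by $\St_G(n)$ the pointwise stabiliser of the level $X^n$.
The \emph{section} $G_v$ is the group induced by $\St_G(v)$ on $vX^*$.
The \emph{rigid stabiliser} $\rist_G(v)$ consists of the elements that act trivially outside $vX^*$.

The group $G$ is a \emph{branch group} if, for every $n$, it is transitive on $X^n$ and $\prod_{v\in X^n}\rist_G(v)$ has finite index in $G$.
The same definition applies to any locally finite spherically homogeneous rooted tree.
We say that $G$ has the \emph{congruence subgroup property} if each of its finite index subgroups contains some $\St_G(n)$.
An infinite group is \emph{just infinite} if its non-trivial normal subgroups have finite index. It is \emph{hereditarily just infinite} if it is residually finite and all its finite index subgroups are just infinite.
We will use two known results.

\begin{thm}[\cite{Wilson}, {\cite[Theorem~3]{Gri00}}]\label{thm:trichotomy}
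A residually finite just infinite group either acts as a branch group on some spherically homogeneous rooted tree, or has a finite index normal subgroup that is a direct product of finitely many copies of a hereditarily just infinite group.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{GW14}}, see {\cite[Theorem~3.9]{FGLN}}]\label{thm:almostnormal}
Let $G\leq\Aut(X^*)$ be a branch group and let $A\leq G$ have a normaliser of finite index.
For every vertex $v$ of sufficiently large level, either $A$ contains $\rist_G(v)'$ or $A$ fixes $vX^*$ pointwise.
\end{thm}

\subsection{The pro-$p$ topology}

Let $\Gamma$ be a finitely generated group.
The words \emph{open}, \emph{closed} and \emph{dense} will refer to the pro-$p$ topology, defined by the normal subgroups of $p$-power index.
If $\Gamma$ is a $p$-group, this is the profinite topology.
An open subgroup inherits its own pro-$p$ topology, and epimorphisms are continuous and open.
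We write $\Phi(\Gamma)=[\Gamma,\Gamma]\Gamma^p$. A subgroup $H$ is dense if and only if $H\Phi(\Gamma)=\Gamma$.

Let us call a subgroup \emph{thick} if its closure is open or, equivalently, has finite index.
A finite index subgroup of a thick subgroup is thick.
By the criterion for density, every thick subgroup contains a finitely generated thick subgroup.
We record two elementary facts.

\begin{lemma}\label{lem:normalgen}
Let $\Gamma$ be generated by $d$ elements, let $V\trianglelefteq\Gamma$ have index $p^\ell$, and let $N$ be the normal closure of $m$ elements.
Then $N\cap V$ is the normal closure in $\Gamma$ of at most $\ell^2+d\ell+m$ elements.
\end{lemma}
\begin{proof}
The group $N/(N\cap V)$ has a power-commutator presentation with at most $\ell$ generators and $\ell^2$ relators.
Lift the generators to elements $a_i\in N$.
Take these relators, together with relators expressing as words in the $a_i$, modulo $N\cap V$, the $m$ given elements and the conjugates of the $a_i$ by the generators of $\Gamma$.
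Let $N_0\leq N\cap V$ be their normal closure.
In $\Gamma/N_0$, the $a_i$ generate a normal subgroup of order at most $[N:N\cap V]$, which contains $N/N_0$. Hence $N_0=N\cap V$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $K_1,\dots,K_s$ be normal subgroups of a group $V$, and let $\phi$ be a homomorphism defined on $V$ that kills $\bigcap_iK_i$.
Then $\bigcap_i\phi(K_i)$ is nilpotent of class less than $s$.
\end{lemma}
\begin{proof}
Its $s$-th lower central subgroup lies in $\phi([K_1,\dots,K_s])\leq\phi(\bigcap_iK_i)$.
\end{proof}

\subsection{Golod--Shafarevich groups}

A \emph{weighted free group} is a free group $F=F(Y)$ on a finite set $Y$, each element of which is given a positive integer degree.
The Magnus map $y\mapsto1+\bar y$ embeds $F$ in the ring of power series over $\Fp$ in non-commuting variables $\bar y$, where $\deg\bar y=\deg y$.
For $f\neq1$, the lowest non-zero homogeneous component of $f-1$ is the \emph{leading form} $\bar f$, and its degree is denoted by $\deg f$. We put $\deg1=\infty$.
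The following facts are immediate from the definition.
\begin{enumerate}[label=\rm{(D\arabic*)}]
\item\label{D1} The sets $D_i=\{f\mid\deg f\geq i\}$ are normal subgroups, with $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{pi}$. The quotient $D_i/D_{i+1}$ is an $\Fp$-vector space of dimension at most $|Y|^i$.
\item\label{D2} A homomorphism between weighted free groups that does not decrease the degree of any generator does not decrease the degree of any element.
\item\label{D3} The \emph{linear part} of $f-1$, formed by the monomials of length one, is the image of $f$ in $F/\Phi(F)$. It involves only generators of degree at least $\deg f$.
\end{enumerate}
Given $t\in(0,1)$, the \emph{weight} of a family $\Ss$ of elements of $F$ is $w(\Ss)=\sum_{s\in\Ss}t^{\deg s}$.

\begin{defn}\label{defn:GS}
A presentation $\langle Y\mid\RR\rangle$, with $F(Y)$ a weighted free group, is a \emph{Golod--Shafarevich presentation} if, for some $t\in(0,1)$,
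\[\delta\coloneqq w(Y)-w(\RR)-1>0.\]
A group with such a presentation is a \emph{Golod--Shafarevich group}, or \emph{GS group}.
\end{defn}

These are the generalised Golod--Shafarevich groups of~\cite{Ershov11}; in the classical definition, all generators have degree $1$.
Non-abelian free groups of finite rank are GS groups.
The next lemma is the contraction of weights of~\cite{Ershov11,EJ}.

\begin{lemma}\label{lem:contraction}
Let $F(B)$ be a weighted free group and let $\Ss$ be a family of elements of $\Phi(F(B))$.
If $w(B)\geq2$ and $w(B)^2>4t^{-2}w(\Ss)$, then $\langle B\mid\Ss\rangle$ is a GS group.
\end{lemma}
\begin{proof}
Choose an integer $a\geq0$ with $2\leq t^aw(B)\leq2/t$, and add $a$ to the degree of every generator.
The elements of $\Ss$ have no linear part, so their degrees increase by at least $2a$.
The generators now have weight at least $2$, and the relators have weight at most $t^{2a}w(\Ss)<1$.
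\end{proof}

\section{Open subgroups of Golod--Shafarevich groups}\label{sec:open}

In this section, $Q=\langle Y\mid\RR\rangle$ is a GS presentation with parameters $t$ and $\delta$.
We write $F=F(Y)$ and $d=|Y|$, and we let $R$ be the normal closure of $\RR$ in $F$.
We also put
\[Q_i=D_iR/R,\qquad p^{c_i}=[Q_i:Q_{i+1}],\qquad\sigma_i=1+t^i+\dots+t^{(p-1)i}.\]

\subsection{The weighted Schreier formula}

A finite free basis $B$ of a subgroup of $F$ is \emph{graded} if the leading forms $\bar b$, $b\in B$, freely generate a free associative algebra.
Give each $b\in B$ its degree in $F$. The degree function of the weighted free group $F(B)$ is then the restriction of that of $F$.
Indeed, when one substitutes the series $b-1$ into a Magnus expansion with respect to $B$, the lowest component does not cancel.
Clearly, $Y$ is a graded basis of $F$.

\begin{lemma}[cf.~\cite{Ershov11,EJ}]\label{lem:step}
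Let $W\leq F$ have a graded basis $B$, and let $W_1\trianglelefteq W$ have index $p$.
Let $x$ be an element of $B\setminus W_1$ of the largest possible degree $i$.
Then $W_1$ has a graded basis $B_1$ with $w(B_1)-1=(w(B)-1)\sigma_i$.
The largest degree in $B_1$ exceeds that in $B$ by at most $(p-1)i$.
\end{lemma}
\begin{proof}
Replace each $b\in B\setminus W_1$ other than $x$ by an element $bx^a\in W_1$.
Its leading form is $\bar b$ or $\bar b+a\bar x$, so the new basis is graded and has the same degrees.
We may thus assume that $B\setminus\{x\}\subseteq W_1$. Put
\[B_1=\{x^p\}\cup\{[b,{}_ax]\mid b\in B\setminus\{x\},\ 0\leq a<p\}.\]
By~\eqref{eq:conj} and Schreier's lemma, $B_1$ generates $W_1$. Its cardinality is the rank of $W_1$, so it is a basis.
Its leading forms are $\bar x^p$ and the Lie brackets $[\bar b,{}_a\bar x]$.
In a lexicographic order with $\bar x$ as the smallest letter, the greatest words in these forms are $\bar x^p$ and $\bar b\bar x^a$.
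None of these words is a suffix of another, so distinct products of the forms have distinct greatest words. Thus $B_1$ is graded.
Finally, $w(B_1)=t^{pi}+(w(B)-t^i)\sigma_i=1+(w(B)-1)\sigma_i$.
\end{proof}

The following notation depends on an integer $n\geq1$:
\[\tV=D_{n+1}R,\qquad V=\tV/R=Q_{n+1},\qquad\ell=\sum_{i\leq n}c_i,\qquad I=\prod_{i\leq n}\sigma_i^{c_i}.\]
We also let $E=pn\ell+\max_{y\in Y}\deg y$.
Note that $[Q:V]=p^\ell$, and that $\ell$ and $E$ are at most $\exp(O(n))$ by~\ref{D1}.

Refine the central series $(D_iR)_{i\leq n+1}$ to a chain $F=V_0>V_1>\dots>V_\ell=\tV$ of normal subgroups of $F$ with successive indices $p$.
Apply Lemma~\ref{lem:step} along this chain, and let $x_j\in V_{j-1}\setminus V_j$ be the element used at the $j$-th step.
If $D_iR\geq V_{j-1}>V_j\geq D_{i+1}R$, then $\deg x_j=i$.
Indeed, $\deg x_j\leq i$ because $x_j\notin V_j$. On the other hand, $V_{j-1}\setminus V_j$ contains an element of $D_i$, and hence, by~\ref{D3}, a basis element of degree at least $i$.
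We obtain a graded basis $B$ of $\tV$, with all degrees at most $E$, such that
\begin{equation}\label{eq:schreier}
w(B)=1+(w(Y)-1)I=1+\delta I+w(\RR)I.
\end{equation}
For $\alpha\in\{0,\dots,p-1\}^\ell$ and $f\in\tV$, put
\[f_\alpha=[f,{}_{\alpha_1}x_1,\dots,{}_{\alpha_\ell}x_\ell]\in\tV,\qquad|\alpha|=\sum_j\alpha_j\deg x_j.\]
Then $\deg f_\alpha\geq\deg f+|\alpha|$ and $\sum_\alpha t^{|\alpha|}=I$.

\begin{lemma}\label{lem:relators}
Let $\Ss$ be a family of elements of $\tV$.
Its normal closure in $F$ is the normal closure in $\tV$ of the family $(s_\alpha)_{s,\alpha}$, which has weight at most $w(\Ss)I$.
\end{lemma}
\begin{proof}
The normal closure of $s\in\tV$ in $V_{j-1}$ is the normal closure in $V_j$ of the conjugates of $s$ by $1,x_j,\dots,x_j^{p-1}$.
Use~\eqref{eq:conj} and induction on $j$.
\end{proof}

For $h\geq1$, consider the $\Fp[Q/V]$-module
\[M_h=\tV\big/\Phi(\tV)\,R\,(\tV\cap D_{h+1}),\]
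which is a quotient of $V/\Phi(V)$.
The second part of the next lemma contains the theorem of Golod and Shafarevich~\cite{GS}.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item For every $n$, there is $h$ with $t^h\dim M_h\geq\delta I/E$.
\item There are infinitely many $n$ with $\log I\geq n^3$. In particular, $I\to\infty$ as $n\to\infty$, and $Q$ has arbitrarily large finite $p$-quotients.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\ref{D3}, the image of $\tV\cap D_{h+1}$ in $\tV/\Phi(\tV)$ is spanned by the elements of $B$ of degree greater than $h$.
The image of $R$ is spanned by the $r_\alpha$ with $r\in\RR$. Hence
\[\dim M_h\geq|\{b\in B\mid\deg b\leq h\}|-|\{(r,\alpha)\mid\deg r+|\alpha|\leq h\}|.\]
Multiplying by $t^h$, summing and using~\eqref{eq:schreier}, we get
\begin{equation}\label{eq:sum}
(1-t)\sum_{h\geq1}t^h\dim M_h\geq1+\delta I.
\end{equation}
As $M_h=M_E$ for $h\geq E$, the left-hand side is at most $E\max_ht^h\dim M_h$. This proves~(i).

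We also have $\dim M_h\leq\sum_{n<i\leq h}c_i$, so~\eqref{eq:sum} gives $\sum_{i>n}c_it^i\geq1$.
This holds for every $n$, and therefore $\sum_ic_it^i$ diverges.
The presentation still satisfies Definition~\ref{defn:GS} for some $t_0<t$, so $\sum_ic_it_0^i$ diverges as well.
Thus $c_nt_0^n\geq n^{-2}$ for infinitely many $n$. For these,
$\log I\geq c_nt^n/2\geq(t/t_0)^n/(2n^2)$, and~(ii) follows.
\end{proof}

\subsection{Generic subspaces}

Call $n$ \emph{good} if $\log I\geq n^3$.
For each good $n$, choose $h$ as in Lemma~\ref{lem:growth}(i), and write $M=M_h$ and $k=\dim M$. Thus
\begin{equation}\label{eq:k}
k\geq kt^h\geq\delta I/E\geq\exp(n^3-O(n)).
\end{equation}
The next proposition is the heart of the article.
Its first part turns subspaces of $M$ into GS quotients of $V$, and the other two provide useful subspaces.

\begin{prop}\label{prop:generic}
Let $q\geq2$ be an integer, and let $\kappa=\kappa(n)$ be positive integers with $\log\kappa=O(n)$.
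The following hold for all sufficiently large good $n$.
\begin{enumerate}
\item Let $L\leq M$ be a subspace of codimension at least $k/\kappa$. Let $N\leq V$ be the normal closure in $Q$ of at most $\kappa$ elements, and suppose that its image in $M$ lies in $L$.
Then there is an epimorphism $\pi$ from $V$ onto a GS group such that $N\leq\ker\pi$ and $(\ker\pi)\Phi(V)$ is the preimage of $L$.
\item There is a subspace $L\leq M$ of codimension at least $k/8$ such that $A+L=M$ for every submodule $A\leq M$ that is generated by $\kappa$ elements and has dimension greater than $k/2$.
\item There are a subspace $L\leq M$ of codimension at least $k/(8\ell)$ and elements $g_1,\dots,g_q\in Q$ such that $L^{g_i}+L^{g_j}=M$ for all $i\neq j$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $B_0$ consist of the elements of $B$ of degree at most $h$, and let $\tV\to F(B_0)$ kill the other elements of $B$.
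The map $\tV\to M$ factors through $F(B_0)/\Phi(F(B_0))$.
Nielsen transformations act transitively on the subspaces of a given dimension of this vector space. So, after changing the basis of $F(B_0)$, we may assume that the preimage of $L$ is spanned by a part of the basis.
Killing this part gives an epimorphism $\theta\colon\tV\to F(B_1)$ such that $|B_1|=\dim M/L$ and $\theta^{-1}(\Phi(F(B_1)))$ is the preimage of $L$.
Give all elements of $B_1$ degree $h$. By~\ref{D2}, $\theta$ does not decrease degrees.

By Lemma~\ref{lem:relators}, the preimage of $N$ in $F$ is the normal closure in $\tV$ of a family $\Ss$ of weight at most $(w(\RR)+\kappa)I$.
We have $\theta(\Ss)\subseteq\Phi(F(B_1))$, and
\[w(B_1)\geq\frac{\delta I}{E\kappa},\qquad w(\theta(\Ss))\leq(w(\RR)+\kappa)I.\]
Since $I\geq\exp(n^3)$ and $E\kappa\leq\exp(O(n))$, Lemma~\ref{lem:contraction} shows that $\langle B_1\mid\theta(\Ss)\rangle$ is a GS group for large $n$.
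We let $\pi$ be the map induced by $\theta$.

(ii) There are too many submodules $A$ for a direct counting argument. We show that each of them contains a large subspace taken from a short list.

Let $A$ be generated by the images of $f^{(1)},\dots,f^{(\kappa)}\in\tV$. It is spanned by the images of the elements $f^{(i)}_\alpha$.
As $\sum_\alpha t^{|\alpha|}=I$, the number of pairs $(i,\alpha)$ with $|\alpha|\leq h-n^2$ is at most
\[\kappa It^{n^2-h}\leq\kappa Et^{n^2}k/\delta,\]
by~\eqref{eq:k}. This is less than $k/4$ for large $n$.
Hence the images of the $f^{(i)}_\alpha$ with $|\alpha|>h-n^2$ span a subspace $A^*\leq A$ of dimension greater than $k/4$.

The operation $f\mapsto f_\alpha$ induces a linear map on $M$. If $|\alpha|>h-n^2$, it sends $\tV\cap D_{n^2}$ into $\tV\cap D_{h+1}$, which has trivial image in $M$.
Therefore $A^*$ depends only on the cosets $f^{(i)}D_{n^2}$.
By~\ref{D1}, there are at most $p^\nu$ possibilities for $A^*$, where $\nu=\kappa n^2d^{n^2}$. By~\eqref{eq:k}, we have $\nu=o(k)$.

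Let $k_1=\lceil k/8\rceil$ and choose a linear map $\lambda\colon M\to\Fp^{k_1}$ uniformly at random.
On a given subspace of dimension at least $k/4$, it fails to be surjective with probability at most $p^{k_1-k/4}$.
As $(p^\nu+1)p^{k_1-k/4}<1$ for large $n$, some $\lambda$ is surjective on $M$ and on every $A^*$. Take $L=\ker\lambda$.

(iii) Let $\Psi\leq Q/V$ be generated by the elements $g$ such that $g-1$ has rank less than $k/(2\ell)$ on $M$.
At most $\ell$ of them suffice to generate $\Psi$, so $\dim[M,\Psi]\leq k/2$.
Suppose that $\Psi$ has index less than $q$. Its preimage in $Q$ is then generated by $qd$ elements. By Lemma~\ref{lem:normalgen}, $V$ is the normal closure, in this preimage, of at most $\ell^2+qd(\ell+1)$ elements.
This gives $k/2\leq\dim M/[M,\Psi]\leq\ell^2+qd(\ell+1)$, which contradicts~\eqref{eq:k} for large $n$.
We can therefore choose $g_1,\dots,g_q$ in distinct right cosets of $\Psi$. Each $g=g_ig_j^{-1}$ with $i\neq j$ satisfies $\rk(g-1)\geq k/(2\ell)$.

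Let $k_1=\lceil k/(8\ell)\rceil$ and choose linear forms $\lambda_1,\dots,\lambda_{k_1}$ on $M$ independently and uniformly at random.
For $a\in\Fp^{k_1}$, write $\lambda_a=\sum_ia_i\lambda_i$.
Fix $g$ as above and a pair $(a,b)\neq(0,0)$, and consider the event $\lambda_a+\lambda_b\circ g=0$.
If $a$ and $b$ are linearly independent, it has probability $p^{-k}$.
Otherwise $(a,b)=(\beta c,\gamma c)$ for some $c\neq0$ and scalars $(\beta,\gamma)\neq(0,0)$, and the probability is $p^{-\rk(\beta+\gamma g)}$.
As $g$ is unipotent, this rank equals $k$ or $\rk(g-1)$.
The total probability of all these events is thus at most $q^2p^{2k_1-k/(2\ell)}$, which is less than $1$ for large $n$.

Hence the $\lambda_i$ can be chosen so that, for each such $g$, the $2k_1$ forms $\lambda_i$ and $\lambda_i\circ g$ are linearly independent.
The subspace $L=\bigcap_i\ker\lambda_i$ then has codimension $k_1$ and satisfies $L^g+L=M$. This gives $L^{g_i}+L^{g_j}=M$.
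\end{proof}

\section{Windows and their refinements}\label{sec:windows}

Let $\Gamma$ be a finitely generated group.
We now introduce the objects that will approximate our branch quotient of $\Gamma$.

\begin{defn}
A \emph{window} on $\Gamma$ is an epimorphism $\psi\colon U\to Q$ from an open subgroup $U\leq\Gamma$ onto a GS group.
Its \emph{core} is the intersection of the finitely many conjugates of $\ker\psi$ in $\Gamma$.
A window $\psi_1$ \emph{refines} $\psi$ if $\ker\psi\leq\ker\psi_1$.
\end{defn}

If $\pi\colon V\to Q^*$ is a window on $Q$, then $\pi\psi\colon\psi^{-1}(V)\to Q^*$ is a window on $\Gamma$ that refines $\psi$.
For a tuple $z\in\Gamma^m$, let $N_z$ be the normal closure in $\Gamma$ of its coordinates.
We consider four kinds of conditions on a window $\psi\colon U\to Q$ with kernel $K$. They are indexed by an element $g\in\Gamma$, a subset $Z\subseteq\Gamma^m$, an integer $q\geq2$ and a finitely generated subgroup $H\leq\Gamma$, and they will be responsible for torsion, closedness, branching and sections, respectively.
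\begin{description}
\item[$\mathrm T(g)$] The core of $\psi$ contains $g^{p^a}$ for some $a$.
\item[$\mathrm C(Z)$] Either $N_z\leq K$ for some $z\in Z$, or $\psi(N_z\cap U)$ is dense in $Q$ for every $z\in Z$.
\item[$\mathrm B(q)$] There are $g_1,\dots,g_q\in\Gamma$ normalising $U$ such that $K^{g_i}K^{g_j}$ is dense in $U$ for all $i\neq j$.
\item[$\mathrm S(H)$] For every $g\in\Gamma$, the subgroup $\psi(H^g\cap U)$ is finite or thick in $Q$.
\end{description}
The four lemmas below show that each condition can be met by a refinement.
In their proofs, $\psi\colon U\to Q$ is the given window, $U_0$ is the normal core of $U$ in $\Gamma$, and the notation of Section~\ref{sec:open} refers to $Q$.

\begin{lemma}\label{lem:T}
Every window has a refinement satisfying $\mathrm T(g)$.
\end{lemma}
\begin{proof}
Choose $a$ with $g^{p^a}\in U_0$.
The images under $\psi$ of the conjugates of $g^{p^a}$ form at most $[\Gamma:U]$ conjugacy classes of $Q$.
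Add the $p^b$-th powers of representatives of these classes as relators.
Their weight is at most $[\Gamma:U]t^{p^b}$, which is less than $\delta$ for large $b$, so the quotient is a GS group.
\end{proof}

\begin{lemma}\label{lem:C}
Every window has a refinement satisfying $\mathrm C(Z)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normalgen}, $N_z\cap U_0$ is the normal closure in $\Gamma$ of a number of elements that is bounded independently of $z\in\Gamma^m$.
As $[\Gamma:U_0]$ is finite, there is a constant $m_1$ such that every $N_z\cap U$ is the normal closure in $U$ of $m_1$ elements.
Apply Proposition~\ref{prop:generic} with $\kappa=\ell^2+d\ell+m_1+8$, and put $U_1=\psi^{-1}(V)$.
By Lemma~\ref{lem:normalgen} again,
\[\psi(N_z\cap U_1)=\psi(N_z\cap U)\cap V\]
is the normal closure in $Q$ of $\kappa$ elements. Let $A_z$ be its image in $M$.

Suppose that $\dim A_z\leq k/2$ for some $z\in Z$.
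Part~(i) of the proposition, with $L=A_z$, gives a window $\pi$ on $Q$ such that $\pi\psi$ kills $N_z\cap U_1$.
Then $\pi\psi$ extends to a window defined on $U_1N_z$ that kills $N_z$. This window refines $\psi$.

Otherwise, take $L$ as in part~(ii), and let $\pi$ be given by part~(i) with $N=1$.
For every $z\in Z$, we have $A_z+L=M$, that is, $\psi(N_z\cap U_1)(\ker\pi)\Phi(V)=V$.
Hence $\pi\psi(N_z\cap U_1)$ is dense.
\end{proof}

\begin{lemma}\label{lem:B}
Every window has a refinement satisfying $\mathrm B(q)$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:generic} with $\kappa=8\ell$.
Take $L$ and $g_1,\dots,g_q$ as in part~(iii), and let $\pi$ be given by part~(i) with $N=1$.
Then $(\ker\pi)^{g_i}(\ker\pi)^{g_j}\Phi(V)=V$ for $i\neq j$.
The window $\pi\psi$ and any preimages of the $g_i$ in $U$ satisfy $\mathrm B(q)$.
\end{proof}

The last lemma follows the method by which Ershov and Jaikin-Zapirain~\cite{EJ} obtain groups whose finitely generated subgroups are finite or of finite index.
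It is needed only for part~(iii) of Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:S}
Every window has a refinement satisfying $\mathrm S(H)$.
\end{lemma}
\begin{proof}
The subgroups $\psi(H^g\cap U)$ are finitely generated and form finitely many conjugacy classes in $Q$. Let $\mathcal H$ be a set of representatives.
For $A\in\mathcal H$, define $b_i=b_i(A)$ by $p^{b_i}=[Q_i:(A\cap Q_i)Q_{i+1}]$.

Suppose first that some $A\in\mathcal H$ is not thick and has $\sum_ib_it^i<\infty$.
Choose $n$ with $\sum_{i>n}b_it^i<\delta$, and let $n_1=\max(n,E)$, so that $Q_{n_1+1}\leq\Phi(Q_{n+1})$ by~\ref{D3}.
For $n<i\leq n_1$, add $b_i$ relators from $D_i$ that generate $Q_i$ modulo $(A\cap Q_i)Q_{i+1}$.
The quotient is a GS group, in which the image of $A\cap Q_{n+1}$ is dense in that of $Q_{n+1}$. So $A$ becomes thick.
After at most $|\mathcal H|$ such refinements, we may assume that $\sum_ib_it^i=\infty$ for every $A\in\mathcal H$ that is not thick.

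Fix such an $A$, with preimage $\tilde A\leq F$, and let $J=\prod_{i\leq n}\sigma_i^{b_i}$. Then $J\to\infty$ as $n\to\infty$.
Call $j\in\{1,\dots,\ell\}$ \emph{outer} if $\tilde A\cap V_{j-1}\leq V_j$, and \emph{inner} otherwise.
Exactly $b_i$ of the indices $j$ with $\deg x_j=i$ are outer.

Start with a finite family, of weight $a$, that generates $\tilde A$ modulo $R$, and descend along the chain $(V_j)$.
Consider an inner index $j$ with $\deg x_j=i$, and a family that generates $\tilde A\cap V_{j-1}$ modulo $R$.
Changing its members modulo $R$, without increasing the weight, we may assume that they lie in $D_i$.
Those outside $V_j$ then have degree exactly $i$.
Pick one of them, $x$, and multiply the others by powers of $x$ so that they lie in $V_j$.
As in Lemma~\ref{lem:step}, $x^p$ and the commutators $[f,{}_ex]$, for members $f\neq x$ and $0\leq e<p$, generate $\tilde A\cap V_j$ modulo $R$. The weight has been multiplied by at most $\sigma_i$.
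In the end, $A\cap V$ is generated by the image of a family of weight at most $aI/J$.
The $p$-th powers and pairwise commutators of its members have total weight at most $(aI/J)^2$, and they normally generate $\Phi(A\cap V)$ in $A\cap V$.

Let $N_A\leq\Phi(V)$ be the normal closure of $\Phi(A\cap V)$ in $Q$.
The normal closure of $\Phi(A\cap V)$ in $V$ is normalised by $AV$.
If $j_1<\dots<j_r$ are the outer indices, the products $x_{j_r}^{e_r}\cdots x_{j_1}^{e_1}$ with $0\leq e_i<p$ represent all right cosets of $AV$ in $Q$.
By~\eqref{eq:conj}, $N_A$ is therefore the normal closure in $V$ of the image of a finite family of weight at most $(aI/J)^2J=o(I^2)$.
Let $\Ss$ be the union of these families, for the non-thick $A\in\mathcal H$, and of the family $(r_\alpha)_{r\in\RR,\alpha}$.
Then $\Ss\subseteq\Phi(\tV)R$ and $w(\Ss)=o(I^2)$.

We now remove the linear parts of the $r_\alpha$ in $\tV=F(B)$.
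If some $r_\alpha$ has a non-zero linear part, let $b$ be a generator of least degree occurring in it.
Eliminate $b$ by mapping it to a product of powers of the other generators that occur, chosen so that this linear part vanishes.
This does not decrease degrees. By~\ref{D3}, it reduces the weight of the basis by at most $t^{\deg r_\alpha}$.
Repeat as long as possible; no $r_\alpha$ is used twice.
By~\eqref{eq:schreier}, we reach an epimorphism $\theta\colon\tV\to F(B_1)$ that does not decrease degrees, with $w(B_1)\geq\delta I$ and $\theta(R)\leq\Phi(F(B_1))$.

For large $n$, Lemma~\ref{lem:contraction} shows that $\langle B_1\mid\theta(\Ss)\rangle$ is a GS group. So $\theta$ induces a window $\pi$ on $Q$, defined on $V$, that kills every $N_A$.
For $A\in\mathcal H$ and $g\in Q$, the group $\pi(A^g\cap V)$ is thick if $A$ is thick, and finite otherwise.
Hence $\pi\psi$ satisfies $\mathrm S(H)$.
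\end{proof}

\begin{rem}\label{rem:finite}
In each of the four lemmas, if $Q$ is given by a finite GS presentation, then so is the target of the refinement.
\end{rem}

\section{Branch quotients of Golod--Shafarevich groups}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a GS group and let $\ZZ$ be a countable family of subsets of finite direct powers of $\Gamma$.
Then there is an epimorphism $\eta\colon\Gamma\to G$ with properties {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:B}.
\end{thm}
\begin{proof}
Enlarging $\ZZ$, we may assume that it is stable under translations, and that it contains all finitely generated subgroups of $\Gamma$ and the complements of all open normal subgroups.
List the countably many conditions $\mathrm T(g)$, $\mathrm B(q)$, $\mathrm S(H)$ and $\mathrm C(Z)$ with $Z\in\ZZ$.
Let $\psi_0$ be the identity of $\Gamma$.
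By Section~\ref{sec:windows}, we can choose for each $i\geq1$ a refinement $\psi_i$ of $\psi_{i-1}$ that satisfies the $i$-th condition.
The cores $C_i$ of the $\psi_i$ form an increasing sequence, and we let
\[\eta\colon\Gamma\to G=\Gamma\Big/\bigcup_iC_i\]
be the quotient map.
From now on, the notation of Section~\ref{sec:open} is no longer in force.

\smallskip\noindent\emph{Step 1: $G$ is a $p$-group with arbitrarily large finite quotients.}
The conditions $\mathrm T(g)$ make $G$ a $p$-group.
Fix $j\geq1$. An open subgroup of $\Gamma/C_i$ maps onto a GS group, so by Lemma~\ref{lem:growth}, $C_i$ lies in a normal subgroup of $\Gamma$ of index $p^j$.
There are finitely many such subgroups, so one of them contains all the $C_i$.

\smallskip\noindent\emph{Step 2: closed subsets.}
We claim that the following holds for every $Z\in\ZZ$.
\begin{itemize}
\item[$(*)$] If $1\notin\eta(Z)$, then the finite quotients of $G$ in which the image of $Z$ contains $1$ have bounded order.
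\end{itemize}
Let $\psi\colon U\to Q$, with kernel $K$, be the window chosen for $\mathrm C(Z)$.
If $1\notin\eta(Z)$, the second alternative of $\mathrm C(Z)$ holds.
Let $V$ be the normal core of $U$, and let $K_1,\dots,K_s\trianglelefteq V$ be the conjugates of $K\cap V$ in $\Gamma$. Their intersection lies in $\ker\eta$.

Let $\phi\colon\Gamma\to\bar G$ be a finite quotient that factors through $G$ and kills some $z\in Z$.
As $(N_z\cap U)K$ is dense in $U$, we have $\phi(K)=\phi(U)$.
Hence $\phi(K\cap V)$ has index at most $[\Gamma:U][K:K\cap V]\leq[\Gamma:V]$ in $\bar G$.
So $\bigcap_i\phi(K_i)$ has index at most $[\Gamma:V]^s$, and by Lemma~\ref{lem:nilpotent} it is nilpotent of class less than $s$.
Let $G_0$ be the intersection of all subgroups of $G$ of index at most $[\Gamma:V]^s$.
Then $\bar G$ is a quotient of $G/\gamma_s(G_0)$.
This group does not depend on $\phi$ or $z$, and it is finite, being finitely generated, torsion and virtually nilpotent. This proves~$(*)$.

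By~$(*)$ and Step~1, if $1\notin\eta(Z)$, then $1$ is not in the closure of $\eta(Z)$.
Applying this to the translates of $Z$ gives property~(ii).

\smallskip\noindent\emph{Step 3: $G$ is just infinite.}
By Step~2, all finitely generated subgroups of $G$ are closed.
In particular, $G$ is residually finite. Moreover, every thick subgroup of $G$ has finite index, since it contains a finitely generated thick subgroup.
If $\eta(g)\neq1$, then~$(*)$ applied to $Z=\{g\}$ says that the normal closure of $\eta(g)$ is thick. It therefore has finite index.

\smallskip\noindent\emph{Step 4: $G$ is a branch group.}
Suppose that it is not.
By Theorem~\ref{thm:trichotomy}, $G$ has a finite index normal subgroup $S_1\times\dots\times S_r$ with hereditarily just infinite factors.
Let $\psi\colon U\to Q$, with kernel $K$, be the window chosen for $\mathrm B(r+1)$, with its elements $g_1,\dots,g_{r+1}$.
Choose an open normal subgroup $V$ of $\Gamma$ with $V\leq U$ and $\eta(V)\leq S_1\times\dots\times S_r$.
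Let $\mathcal P$ be the set of all $P\trianglelefteq V$ that contain $V\cap\ker\eta$ and have a just infinite quotient $V/P$.
This set is invariant under conjugation by $\Gamma$.

If $P\in\mathcal P$ contains the intersection of finitely many normal subgroups of $V$, then it contains one of them.
Otherwise, they would all have finite index images in $V/P$. By Lemma~\ref{lem:nilpotent}, this infinite finitely generated torsion group would then be virtually nilpotent.

The kernels $P_1,\dots,P_r$ of the maps $V\to S_i$ belong to $\mathcal P$, they are closed, and their intersection is $V\cap\ker\eta$.
So every $P\in\mathcal P$ contains some $P_i$, and equals it because $V/P_i$ is just infinite.
Thus $\mathcal P=\{P_1,\dots,P_r\}$.
Similarly, $P_1$ contains a conjugate of $K\cap V$, so some $P\in\mathcal P$ contains $K\cap V$.
There are $i\neq j$ with $P^{g_i}=P^{g_j}$, and this subgroup contains $(K^{g_i}\cap V)(K^{g_j}\cap V)$.
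The latter has finite index in $K^{g_i}K^{g_j}$, and is therefore thick.
This is absurd, as $P^{g_i}$ is closed and has infinite index.

\smallskip\noindent\emph{Step 5: the tree and the congruence subgroup property.}
Take a branch action of $G$, and consider the chain of stabilisers of the vertices along a ray.
As all finite quotients of $G$ are $p$-groups, it can be refined to a chain with successive indices $p$.
The coset tree of the new chain is $p$-regular, and the old levels form a subsequence of its levels.
The rigid stabiliser of a vertex contains those of its descendants, so the new action is again a branch action.

If $N\trianglelefteq G$ has finite index, apply~$(*)$ to $Z=\Gamma\setminus\eta^{-1}(N)$.
The orders of the groups $G/\St_G(n)$ tend to infinity, so $\St_G(n)\leq N$ for large $n$.
This completes the proof of~(i).

\smallskip\noindent\emph{Step 6: sections of finitely generated subgroups.}
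Let $H\leq\Gamma$ be finitely generated, and let $\psi\colon U\to Q$, with kernel $K$, be the window chosen for $\mathrm S(H)$.
Define $V$ and $K_1,\dots,K_s$ as in Step~2.
By $\mathrm S(H)$, for each $i$, either $H\cap K_i$ has finite index in $H$, or $(H\cap V)K_i$ is thick in $\Gamma$.

The subgroups $\eta(K_i)$ are normalised by $\eta(V)$, and their intersection is nilpotent by Lemma~\ref{lem:nilpotent}.
This intersection contains no $\rist_G(v)'$, because $\rist_G(v)$ is an infinite finitely generated torsion group.
By Theorem~\ref{thm:almostnormal}, for every vertex $v$ of sufficiently large level, some $\eta(K_i)$ fixes the subtree rooted at $v$ pointwise.
If $H\cap K_i$ has finite index in $H$, then $\eta(H)_v$ is finite.
Otherwise, $\eta((H\cap V)K_i)$ has finite index in $G$ by Step~3. Its section at $v$ has finite index in $G_v$ and is contained in $\eta(H)_v$.
This proves~(iii).
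\end{proof}

\section{Closed subsets and equations in branch groups}\label{sec:applications}

We now make particular choices of $\Gamma$ and $\ZZ$.

\begin{cor}\label{cor:RZ}
There is a $2$-generated just infinite branch $p$-group, acting on the $p$-regular rooted tree, in which every recursively enumerable set of words in the generators represents a closed subset.
In particular, it has the Ribes--Zalesskii property and is conjugacy separable.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to the free group of rank $2$ and the family of its recursively enumerable subsets.
This family contains all conjugacy classes and all products of finitely many finitely generated subgroups.
\end{proof}

Whether a branch group can have property~(T) is one of the questions of~\cite{BGS}. This too can be combined with the conclusion above.

\begin{cor}\label{cor:T}
For every sufficiently large prime $p$, there is a finitely generated just infinite branch $p$-group with both property~{\rm(T)} and the Ribes--Zalesskii property.
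\end{cor}
\begin{proof}
For every sufficiently large $p$, there is a GS group with property~(T)~\cite{Ershov08}. This property passes to quotients, so it suffices to apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Every Golod--Shafarevich pro-$p$ group has a branch pro-$p$ quotient.
Indeed, write each relator as a convergent product of elements of the abstract free group, the first of the same degree and the others of very rapidly growing degrees.
Imposing all the factors as relators defines an abstract GS group. The given pro-$p$ group maps onto its pro-$p$ completion, and hence onto the profinite completion of the group $G$ provided by Theorem~\ref{thm:main}.
In particular, the number fields with infinite class field tower found in~\cite{GS} have unramified Galois extensions whose Galois group is branch; compare~\cite{Boston}.
\end{rem}

A subset of a finitely generated group is \emph{rational} if it is represented by a regular language of words in the generators and their inverses.
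A \emph{system of equations with rational constraints} consists of finitely many equations $u_1=\dots=u_m=1$, where the $u_i$ are words in variables and generators, together with a rational subset for each variable, in which that variable must lie.
Membership in a product of finitely generated subgroups is a special case.

\begin{thm}\label{thm:equations}
Every group $\Gamma$ with a finite GS presentation has a quotient $G$ satisfying {\rm(i)} and {\rm(iii)} of Theorem~\ref{thm:B} and the following.
A system of equations with rational constraints has a solution in $G$ if and only if it has one in every finite quotient of $G$, and there is an algorithm that decides whether this is the case.
\end{thm}
\begin{proof}
For each system, let $Z\subseteq\Gamma^m$ be the set of values of $(u_1,\dots,u_m)$ under the assignments that respect the constraints.
The system is solvable in a quotient of $\Gamma$ exactly when the image of $Z$ contains $1$.
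Let $\ZZ$ be the family of these sets. It already satisfies the assumptions made at the start of the proof of Theorem~\ref{thm:main}, and that theorem gives everything except the algorithm.
Note that from a system one can enumerate $Z$ and compute its image in any given finite quotient.

We show that the sequence $(\psi_i)$ can be chosen computably.
By Remark~\ref{rem:finite}, we may restrict ourselves to windows given by finite data: a coset table of $U$, a finite GS presentation of $Q$ with rational $t$, and the images of the Schreier generators of $U$.
It is semi-decidable whether such data define a window, and whether an element lies in its kernel or in its core.
The kernel of $\psi$ is the normal closure in $U$ of a computable finite set.
A window $\psi_1\colon U_1\to Q^*$ refines $\psi$ if and only if its kernel contains the conjugates of this set by a transversal of $U\cap U_1$ in $U$. So refinement is semi-decidable.

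The four conditions are semi-decidable too.
This is clear for $\mathrm T(g)$ and for the first alternative of $\mathrm C(Z)$.
The second alternative says that $U\subseteq N_z\,\psi^{-1}(\Phi(Q))$ for all $z\in Z$. It can be checked in the finite quotient of $\Gamma$ by the normal core of $\psi^{-1}(\Phi(Q))$.
For given $g_1,\dots,g_q$, the condition $\mathrm B(q)$ can be checked in $U/\Phi(U)$.
The condition $\mathrm S(H)$ concerns finitely many finitely generated subgroups $A\leq Q$. Finiteness of $A$ is semi-decidable, and $A$ is thick if and only if $W\subseteq A\Phi(W)$ for some open normal subgroup $W$.

At each stage, we therefore search for a refinement satisfying the next condition. The search terminates by Section~\ref{sec:windows}.
To decide a system, run the construction until its condition $\mathrm C(Z)$ has been treated.
If the first alternative was verified, then $1\in\eta(Z)$.
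If the second was, then the argument of Step~2 bounds the order of the finite quotients of $G$ in which the system is solvable, so $1\notin\eta(Z)$ by Step~1.
\end{proof}

Our groups are obtained by a limiting process and not by a wreath recursion.
The group of Corollary~\ref{cor:RZ} is certainly not regular branch: the iterates of a non-trivial element under an endomorphism $k\mapsto(k,1,\dots,1)$ of a finite index subgroup would form a recursively enumerable set that is not closed.
Nor does the construction give any control over amenability or growth.
This leaves two natural questions.

\begin{qu}
Can a finitely generated regular branch group, necessarily of unbounded activity by~\cite{DR}, have the Ribes--Zalesskii property?
\end{qu}

\begin{qu}
Is there an amenable finitely generated branch group with the Ribes--Zalesskii property?
\end{qu}

\end{document}
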